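# Framed complexes on conical Calabi–Yau threefolds and quivers with potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a Calabi–Yau threefold with a contracting $\mathbb G_m$-action and a tilting bundle whose endomorphism algebra is a positively graded Calabi–Yau Jacobi algebra. Examples include all projective crepant resolutions of Gorenstein toric threefold cones, with or without compact divisors. For $M\in D^b\mathrm{Coh}(Y)$ satisfying one Ext-vanishing condition, we identify the whole derived stack of representations of an explicit framed quiver with potential with a stack of framed perverse complexes on a compactification of $Y$. With no condition on $M$, we prove that the complexes framed by $M$ at infinity are the representations of a finite graded quiver with polynomial potential. This extends the theorem of Butson and Rapčák on perverse coherent extensions.

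## 1. Introduction

Cohomological Hall algebras act on the vanishing cycle homology of framed quiver moduli. To turn these actions into statements about a threefold, one needs to describe the quiver moduli by sheaves. Butson and Rapčák [BR] gave such a description for toric Calabi–Yau threefolds without compact divisors, and for framing objects subject to several hypotheses. The purpose of this paper is to give one for all conical Calabi–Yau threefolds and all framing objects.

The introduction has three parts:

- Section 1.1 describes the geometric problem and states Theorems A and B.
- Section 1.2 gives the consequence for cohomological Hall algebras.
- Section 1.3 lists the contents of the later sections.

### 1.1. Motivation from algebraic geometry

The quiver of $Y=\mathbb C^3$ has one vertex, three loops, and potential $W=B_1[B_2,B_3]$. Adding framing arrows $I,J$ and the term $JB_3I$ gives the three-dimensional form of the ADHM quiver [ADHM]. A nilpotent representation determines, through a monad, an iterated extension of skyscraper sheaves and copies of $M=\mathcal O_{\mathbb C^2}[1]$.

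Theorem A of [BR] generalizes this example to toric resolutions $Y\to X$ with fibres of dimension at most one. Skyscraper sheaves are replaced by the category $\mathrm{Perv}_{cs}(Y)$ of compactly supported perverse coherent sheaves. The object $M$ must be torus equivariant, have a commutative endomorphism ring, lie in the heart of a suitable t-structure, and satisfy a condition on its Maurer–Cartan equation. It must also satisfy
$$\mathrm{Ext}^{\le 0}(M,F)=0=\mathrm{Ext}^{\le 0}(F,M)\qquad\text{for all }F\in \mathrm{Perv}_{cs}(Y).\tag{1.1}$$

Besides these restrictions, there is a difficulty in working on $Y$ alone. Iterated extensions account only for nilpotent representations, and the complex on $Y$ need not determine even the dimension of the representation (Example 4.7). As in the classical ADHM theorem, the missing information lies at infinity.

We work with *conical* threefolds (Definition 2.1). Such a threefold has a tilting bundle $E=\bigoplus E_i$ and a quiver with potential $(Q,W)$, in which the arrows have positive weights and $W$ has weight $\ell$. Let $Z\subset Y$ be the fibre over the vertex of the affinization, and let $s$ be a coordinate of weight one on $\mathbb A^1$. Put
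$$\bar Y=\big[\big((Y\times\mathbb A^1)\setminus (Z\times 0)\big)/\mathbb G_m\big],\qquad D_k=\{s^k=0\}.$$
Then $Y=\bar Y\setminus D_1$, and for $Y=\mathbb C^3$ we obtain $\mathbb P^3$. For a perfect complex $N$ on $D_k$, the derived stack of *framed complexes* is
$$\mathbf M(D_k,N)=\mathbf{Perf}(\bar Y)\times_{\mathbf{Perf}(D_k)}\{N\}.$$
We write $\mathbf M(D_k,\bar M)$ when $N=\bar M|_{D_k}$. A complex $\bar H$ on $\bar Y$ is called *perverse* if $\mathrm{Ext}^{<0}(\bar H,F)=0=\mathrm{Ext}^{<0}(F,\bar H)$ for all $F\in\mathrm{Perv}_{cs}(Y)$.

An object satisfying (1.1) is a two-term complex $[P_2\xrightarrow{\phi}P_1]$ of sums of the $E_i$ (Lemma 4.1). Choose any such presentation and lift $\phi$ to the path algebra. Form $Q^f$ by adding a framing vertex, with one arrow $I$ out of it for each summand of $P_1$ and one arrow $J$ into it for each summand of $P_2$. Put $W^f=W+J\phi I$.

**Theorem A** (4.3). *Let $Y$ be conical and let $M\in D^b\mathrm{Coh}(Y)$ satisfy (1.1). There is an extension $\bar M$ of $M$ to $\bar Y$ with the following properties.*

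1. *The perverse complexes form an open substack of $\mathbf M(D_1,\bar M)$. It retracts onto the component containing $\bar M$, which is an affine space. If $\mathfrak M^f(Y,M)$ denotes the fibre over $\bar M$, an explicit monad gives an equivalence of derived stacks*
$$\bigsqcup_{\mathbf d}\big[\mathrm{dCrit}(\operatorname{tr}W^f_{\mathbf d})/\mathrm{GL}_{\mathbf d}\big]\xrightarrow{\ \simeq\ }\mathfrak M^f(Y,M).$$
2. *If every arrow of $Q$ has weight less than $\ell/2$, then $\mathfrak M^f(Y,M)$ is the stack of all perverse complexes framed by $\bar M$ along $D_{\lceil \ell/2\rceil}$.*
3. *The iterated extensions of one copy of $\bar M$ with objects of $\mathrm{Perv}_{cs}(Y)$ correspond to the representations with $JpI=0$ for every path $p$.*

Of the hypotheses on $M$ in [BR], only (1.1) remains. Our stack is defined differently from theirs. Proposition 4.6 recovers their quiver relations, for a suitable minimal model, and all of their perverse coherent extensions. The condition in (2) holds for $\mathbb C^3$, the conifold, and the $\mathsf G$-Hilbert scheme of every finite $\mathsf G\subset \mathrm{SL}_3$, which includes local $\mathbb P^2$.

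Condition (1.1) always holds for the simple module at the framing vertex of an ordinary quiver with potential. To remove it, we allow arrows of other cohomological degrees, and loops at the framing vertex.

**Theorem B** (3.3, 5.1). *Let $Y$ be conical and let $N$ be any perfect complex on $D_k$. Then $\mathbf M(D_k,N)$ is the derived stack of framed representations of a finite dg quiver. If $2k=\ell+1$, this can be taken to be the Ginzburg quiver of a framed graded quiver with polynomial potential. If $\ell$ is even, the same holds for $k=\ell/2+1$ once the last order of the framing is allowed to vary along a Lagrangian subspace.*

Every $M\in D^b\mathrm{Coh}(Y)$ extends to some $\bar M$, so Theorem B applies to it with $N=\bar M|_{D_k}$. The resulting stack contains all iterated extensions of $\bar M$ with compactly supported objects. For toric $Y$ one can always take $\ell$ odd.

On surfaces, the description of unstable ADHM data by perverse sheaves is due to Drinfeld [BFG, §5]; for derived versions see [BN] and [Der]. Trivially framed sheaves on $\mathbb P^3$ are treated in [CR]. Framing along half of an anticanonical divisor is known to give symmetric obstruction theories and shifted symplectic structures [Opr, Spa], and a related quiver description in dimension four is conjectured in [AKL]. Potentials of the form $W+J\phi I$ occur in the examples of [BR] and in [GLY].

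The proofs borrow several ideas. Proposition 3.1 uses Orlov's decomposition of graded modules [Orl]. Lemma 2.5 is a form of the Chen–Kadeishvili construction, and Lemma 4.2 is Higman's linearization trick. The extraction of the potential in Section 5.3 follows the method of Van den Bergh [VdB2].

### 1.2. Motivation from geometric representation theory

Let $\mathcal H(Y)$ be the cohomological Hall algebra of $(Q,W)$ [KS]. For any framed quiver with potential extending $(Q,W)$, it acts on the vanishing cycle homology of the moduli of representations generated by the framing vertex; see [Soi, §4] and [BR, §5.4]. Theorem A identifies these moduli geometrically.

**Corollary 1.1.** *In the setting of Theorem A, $\mathcal H(Y)$ acts on the vanishing cycle homology of the open substack of $\mathfrak M^f(Y,M)$ on which $\mathrm{Hom}(\bar H,F)=0$ for all $F\in\mathrm{Perv}_{cs}(Y)$.*

Indeed, by Lemma 4.5 this condition says that the representation has no nonzero unframed quotient, that is, it is generated by the framing vertex. The same lemma identifies the Hall correspondences with extensions of $\bar H$ by compactly supported perverse sheaves.

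### 1.3. Summary of results

Section 2 fixes definitions and recalls Maurer–Cartan spaces. Section 3 expresses framed complexes as twisted objects and proves the first assertion of Theorem B. Section 4 constructs the monad and proves Theorem A. Section 5 constructs the potential for an arbitrary framing.

The conical structure is used throughout. We do not compare the shifted symplectic form of the critical locus with that of [Spa].

## 2. Preliminaries

We work over $\mathbb C$. Modules are left modules, and paths are composed from right to left. *Degree* means cohomological degree, and $R$ denotes a connective commutative dg algebra.

### 2.1. Conical threefolds and their compactifications

**Definition 2.1.** A *conical Calabi–Yau threefold* is a smooth connected threefold $Y$ with trivial canonical bundle, a $\mathbb G_m$-action, and an equivariant tilting bundle $E=\bigoplus_{i\in Q_0}E_i$, such that:

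1. $\mathcal O(Y)$ is finitely generated and non-negatively graded, $\mathcal O(Y)_0=\mathbb C$, and $Y\to\operatorname{Spec}\mathcal O(Y)$ is projective.
2. The graded algebra $\Lambda=\mathrm{End}(E)^{op}$ is the Jacobi algebra of a finite quiver with potential $(Q,W)$. The arrows have positive integer weights $|a|$, and $W$ is a combination of cycles of length at least three and weight $\ell$.
3. The Ginzburg dg algebra of $(Q,W)$ has cohomology only in degree zero.

We identify $D^b\mathrm{Coh}(Y)$ with $\mathrm{Perf}(\Lambda)$, so that $E_i=\Lambda e_i$. We let $\mathrm{Perv}_{cs}(Y)$ be the category of finite-dimensional $\Lambda$-modules. The simple module $F_i$ at the vertex $i$ has the equivariant resolution
$$K_i=\Big[E_i(-\ell)\to\bigoplus_{a:j\to i}E_j(|a|-\ell)\to\bigoplus_{a:i\to j}E_j(-|a|)\to E_i\Big]\tag{2.1}$$
in degrees $-3,\dots,0$ [Gin]. By (3), every arrow occurs in $W$, so $0<|a|<\ell$. Serre duality for $\mathrm{Ext}^3(F_i,F_i)$ shows that the volume form has weight $\ell$.

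**Example 2.2.** Every projective crepant resolution of a Gorenstein toric threefold cone has a tilting bundle whose algebra comes from a consistent dimer model [IU]. These algebras satisfy (3) by [Dav, Gin]. Give each arrow the number of perfect matchings containing it as its weight. Counting one matching twice if necessary makes $\ell$ odd.

In the setting of [BR], this applies to Van den Bergh's bundle [VdB1], because toric noncommutative crepant resolutions are dimer algebras [Boc]. Our $\mathrm{Perv}_{cs}(Y)$ is then the category used in [BR].

For a finite group $\mathsf G\subset\mathrm{SL}_3$, the $\mathsf G$-Hilbert scheme is conical with all $|a|=1$ and $\ell=3$, by [BKR] and [Gin, §4.4].

The stack $\bar Y$ is a smooth proper Deligne–Mumford stack with $\omega_{\bar Y}=\mathcal O(-D_{\ell+1})$. An equivariant complex $G$ on $Y$ pulls back to $Y\times\mathbb A^1$ and so defines a complex $\bar G$ on $\bar Y$.

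**Lemma 2.3.**

1. *We have $\mathrm{RHom}_{\bar Y}(\bar E,\bar E(n))=\Lambda[s]_n$ for $n\ge-\ell$, and $\mathrm{RHom}_{D_1}(\bar E,\bar E(n))=\Lambda_n$ for $n>-\ell$.*
2. *The bundles $\bar E(-j)$ with $0\le j\le\ell$ generate $\mathrm{Perf}(\bar Y)$. Those with $0\le j<\ell$ generate $\mathrm{Perf}(D_1)$.*

*Proof.* By duality, $H^*_Z(Y,\mathcal End\,E)$ is the graded dual of $H^{3-*}(Y,\mathcal End\,E\otimes\omega_Y)$, so it has weights at most $-\ell$. The local cohomology along $Z\times0\subset Y\times\mathbb A^1$ therefore has weights at most $-\ell-1$. The local cohomology sequences give (1).

All twists of $E$ generate the equivariant categories of $Y$ and $Y\times\mathbb A^1$, so they generate on $D_1$ and $\bar Y$. The complex (2.1) is acyclic on $D_1$, and each of its two extreme twists occurs exactly once. Hence any $\ell$ consecutive twists generate on $D_1$. For $\bar Y$, apply the same argument to the cone of $s:\bar K_i(-1)\to\bar K_i$. ∎

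In particular, the $\bar E_i(-j)$ in these ranges form full strong exceptional collections.

### 2.2. Dg quivers and potentials

Let $S^+$ be the semisimple algebra with idempotents indexed by $Q_0\sqcup\{\infty\}$. A *dg quiver algebra* $\Gamma$ is the path algebra of a finite graded quiver on these vertices, equipped with a differential.

A *framed graded quiver with potential* has opposite pairs of arrows $x,x^*$ with $\deg x+\deg x^*=-1$, and a finite combination $W'$ of cycles of degree zero. Its *Ginzburg algebra* has additional loops $t_i$ of degree $-2$, for $i\in Q_0$ only, and differential
$$dx^*=\pm\partial_xW',\qquad dx=\pm\partial_{x^*}W',\qquad dt_i=e_i\sum[x,x^*]\,e_i.\tag{2.2}$$
The signs are the Koszul signs that make $\sum[x,x^*]$ closed, and we require $d^2=0$. The quiver is *ordinary* if every $x$ has degree zero.

Let $\mathbf V$ be the derived stack of tuples $V=(V_i)_{i\in Q_0}$ of perfect complexes. Put $V^+=V\oplus R$, with $R$ placed at $\infty$. The stack $\mathbf{Rep}(\Gamma)$ of framed representations parameterizes dg $\Gamma$-modules of this form. Its fibre over $V$ is the mapping space $\mathrm{Map}_{S^+}(\Gamma,\mathrm{End}_RV^+)$; see [TV].

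Let $\mathbf{Rep}^\heartsuit(\Gamma)$ be the open substack on which $V$ is a vector bundle in degree zero. For the Ginzburg algebra of an ordinary quiver, it is $\bigsqcup_{\mathbf d}[\mathrm{dCrit}(\operatorname{tr}W'_{\mathbf d})/\mathrm{GL}_{\mathbf d}]$.

### 2.3. Maurer–Cartan spaces and twisted objects

Let $\mathfrak h$ be a non-unital dg algebra over $S^+$ with an extra grading, the *order*, which takes finitely many positive rational values. Write $\mathfrak h_w$ for the part of order $w$, and $\mathfrak h(i,j)=e_j\mathfrak he_i$ for the *blocks*. For a dg $S^+$-algebra $\mathcal R$, put $\mathfrak h\odot\mathcal R=\bigoplus\mathfrak h(i,j)\otimes\mathcal R(i,j)$.

The space $\mathrm{MC}(\mathfrak h\odot\mathcal R)$ is the simplicial set of degree one solutions of $d\delta+\delta^2=0$ in $(\mathfrak h\odot\mathcal R)\otimes\Omega^*(\Delta^\bullet)$. We use two standard facts [Hin, Get, Ban].

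- **(MC1)** Surjections of nilpotent dg algebras induce Kan fibrations of Maurer–Cartan spaces. Quasi-isomorphisms preserving the order induce weak equivalences.
- **(MC2)** Along a split nilpotent thickening, the space of lifts of a perfect complex of projectives is the Maurer–Cartan space of those endomorphisms of the trivial lift that reduce to zero. On a stack, the same holds for the Thom–Sullivan complex of this sheaf of endomorphisms.

Let $\mathbf{Tw}(\mathfrak h)\to\mathbf V$ be the stack with fibre $\mathrm{MC}(\mathfrak h\odot\mathrm{End}_RV^+)$ over $V$. Suppose that $\mathfrak a\subset\mathfrak h$ is a graded dg ideal, and that $\nu\in\mathfrak h(\infty,\infty)$ has degree one and curvature
$$\Theta=d\nu+\nu^2\in\mathfrak a.$$
Define $\mathbf{Tw}^\nu(\mathfrak a)$ using the solutions $\nu+\delta$ with $\delta\in\mathfrak a\odot\mathrm{End}_RV^+$. By (MC1), it is the homotopy fibre of $\mathbf{Tw}(\mathfrak h)\to\mathbf{Tw}(\mathfrak h/\mathfrak a)$ over the section $\nu$.

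**Definition 2.4.** A *model* of $(\mathfrak a,\nu)$ is a dg quiver algebra $\Gamma$ whose arrows have positive weights $\operatorname{wt}x$, together with $\delta\in\mathfrak a\odot\Gamma$ such that $\nu+\delta$ is a Maurer–Cartan element. We require the following, where $\Gamma^{(w)}$ is the span of the paths of weight at most $w$ in arrows of weight less than $w$.

1. $dx\in\Gamma^{(\operatorname{wt}x)}$ for every arrow $x$.
2. $\delta_w\in\sum_{\operatorname{wt}x=w}h_x\otimes x+\mathfrak a_w\odot\Gamma^{(w)}$, where the $h_x$ are cocycles representing a basis of $H(\mathfrak a_w)$.

**Lemma 2.5.** *If $H(\mathfrak a)$ is finite-dimensional, a model exists. Every model induces an equivalence $\mathbf{Rep}(\Gamma)\simeq\mathbf{Tw}^\nu(\mathfrak a)$.*

*Proof.* Start with no arrows and $\delta=0$. Suppose that the curvature $\kappa$ of $\nu+\delta$ has order at least $w$. Then $\kappa_w\in\mathfrak a_w\odot\Gamma^{(w)}$, and it is closed because $d\kappa=[\kappa,\nu+\delta]$. By the Künneth formula,
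$$\kappa_w=\sum h_x\otimes u_x+d\beta,$$
where the $u_x$ are cocycles, which may be chosen freely within their cohomology classes. Adjoin arrows $x$ of weight $w$ with $dx=-(-1)^{\deg h_x}u_x$, and add $\sum h_x\otimes x-\beta$ to $\delta$. The curvature now has order greater than $w$. This proves existence.

Given a model, compare the two towers of fibrations obtained by retaining the arrows of weight at most $w$ and by reducing modulo $\mathfrak a_{>w}$. Fix a representation $\rho$, with values in $\mathcal R$, of the arrows of weight less than $w$. Over $\rho$, the two fibres are the spaces of solutions of
$$dy=\rho\Big(\sum_{\operatorname{wt}x=w}d(h_x\otimes x)\Big)$$
in $\operatorname{span}(h_x)\odot\mathcal R$ and in $\mathfrak a_w\odot\mathcal R$, respectively. The inclusion of these complexes is a quasi-isomorphism, so the fibres are equivalent. Induction on $w$ finishes the proof. ∎

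## 3. Framed complexes and twisted objects

### 3.1. Overview of Section 3

Section 3.2 shows that a complex framed along $D_1$ is obtained by perturbing the differential of a direct sum of standard complexes. Section 3.3 describes the framing along $D_k$ in the same terms.

### 3.2. Framing along the reduced divisor

A *window complex* is a bounded equivariant complex whose terms are finite sums of the $E_i(-j)$ with $0\le j<\ell$. By Lemma 2.3, every perfect complex on $D_1$ is the restriction of a window complex.

Fix a window complex $M_0$. Put $G=\bigoplus K_i\oplus M_0$, with $M_0$ at the vertex $\infty$. Assign to an endomorphism of $\bar G$ that is homogeneous of degree $n$ in $s$ the order

- $n+\frac14$ if it maps $M_0$ to some $K_i$;
- $n-\frac14$ if it maps some $K_i$ to $M_0$;
- $n$ in the remaining blocks.

The order is additive under composition. Let $\mathfrak g$ be the part of positive order of the dg algebra $\mathrm{End}_{\bar Y}(\bar G)$. Its orders are at most $\ell$.

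For $(V,\delta)\in\mathbf{Tw}(\mathfrak g)$, form the complex
$$\bar H=\Big(\bigoplus_i\bar K_i\otimes V_i\ \oplus\ \bar M_0\otimes R,\ \ d+\delta\Big).\tag{3.1}$$
Modulo $s$, only $\delta_{1/4}$ survives. So the projection to $\bar M_0\otimes R$ is a chain map on $D_1$. Its kernel is acyclic, and it is therefore a framing.

**Proposition 3.1.** *Formula (3.1) gives an equivalence $\mathbf{Tw}(\mathfrak g)\simeq\mathbf M(D_1,\bar M_0)$.*

*Proof.* By Lemma 2.3, $\mathrm{Perf}(\bar Y)=\mathrm{Perf}(\mathcal B)$, where $\mathcal B=\mathrm{End}(\bigoplus_{j=0}^\ell\bar E(-j))^{op}$. The maps divisible by $s$ form a nilpotent ideal of $\mathcal B$. The quotient $\mathcal B_0$ is also a subalgebra. The category $\mathcal W=\mathrm{Perf}(\mathcal B_0)$ is the subcategory of $\mathrm{Perf}([Y/\mathbb G_m])$ generated by the $E(-j)$ with $0\le j\le\ell$. Restriction factors as
$$\mathrm{Perf}(\bar Y)\to\mathcal W\to\mathrm{Perf}(D_1).$$

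Let $\mathcal W'\subset\mathcal W$ be the subcategory of window complexes. By (2.1), $\mathcal W$ is generated by $\mathcal W'$ and the $F_i$. In the equivariant category the $F_i$ are mutually orthogonal exceptional objects. Serre duality gives $\mathrm{RHom}(F_i,E(-j))=0$ there for $j\ne\ell$. Hence $\mathrm{RHom}(F_i,\mathcal W')=0$, and we have a semiorthogonal decomposition of $\mathcal W$. It persists after tensoring with $R$.

An object of $\mathcal W\otimes R$ is thus the same as a triple
$$\Big(M'\in\mathcal W'\otimes R,\quad V,\quad \delta_{1/4}:M'\to\bigoplus F_i\otimes V_i[1]\Big).$$
Restriction to $D_1$ kills the $F_i$ and is an equivalence on $\mathcal W'$. Its fibre over $\bar M_0|_{D_1}$ is therefore the space of pairs $(V,\delta_{1/4})$, which is $\mathbf{Tw}(\mathfrak g/\mathfrak g_{>1/4})$.

Finally, $\mathfrak g_{>1/4}$ consists exactly of the endomorphisms divisible by $s$. By (MC2), the space of lifts of such an object from $\mathcal B_0$ to $\mathcal B$ is the fibre of $\mathbf{Tw}(\mathfrak g)\to\mathbf{Tw}(\mathfrak g/\mathfrak g_{>1/4})$. ∎

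### 3.3. Framing along thickened divisors

Choose a finite affine cover of $(Y\times\mathbb A^1)\setminus(Z\times0)$ that is invariant under $\mathbb G_m$ and under the scaling of $s$. For a sheaf $\mathcal E$ on $\bar Y$, let $\mathcal C(\mathcal E)$ be the Thom–Sullivan complex for this cover. This functor is exact and computes $R\Gamma$, and $\mathcal C(\mathcal O)$ is graded commutative. Put
$$\mathfrak b=\mathcal C(\mathcal End\,\bar G),\qquad \mathfrak b^{[k]}=\mathcal C\big((\mathcal End\,\bar G)(-D_k)\big)\subset\mathfrak b.$$
The scaling of $s$ extends the order grading to $\mathfrak b$. Elements of order at least $k$ lie in the ideal $\mathfrak b^{[k]}$.

Fix $k$. Let $\mathfrak h=\mathfrak b_{>0}/\mathfrak b_{>\max(k,\ell)}$, and let $\mathfrak a^{[k]}\subset\mathfrak h$ be the image of $\mathfrak b^{[k]}_{>0}$. By Lemma 2.3, $\mathfrak g\to\mathfrak h$ is a quasi-isomorphism.

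**Proposition 3.2.** *Let $N\in\mathrm{Perf}(D_k)$ with $N|_{D_1}\simeq\bar M_0|_{D_1}$. There is $\nu\in\mathfrak h(\infty,\infty)$, with curvature in $\mathfrak a^{[k]}$, such that $\mathbf M(D_k,N)\simeq\mathbf{Tw}^\nu(\mathfrak a^{[k]})$.*

*Proof.* Let $\mathbf{Def}_k$ be the stack of lifts of $\bar M_0|_{D_1}$ to $D_k$. Then $\mathbf M(D_k,N)$ is the fibre of $\mathbf M(D_1,\bar M_0)\to\mathbf{Def}_k$ over $N$. The block
$$\mathfrak n=(\mathfrak h/\mathfrak a^{[k]})(\infty,\infty)$$
is the Thom–Sullivan complex of the endomorphisms of $\bar M_0|_{D_k}$ that vanish on $D_1$. By (MC2), $\mathbf{Def}_k(R)=\mathrm{MC}(\mathfrak n\otimes R)$. Let $\nu$ be any lift of a Maurer–Cartan element representing $N$.

The other blocks of $\mathfrak h/\mathfrak a^{[k]}$ are acyclic, since $\bar K_i|_{D_k}$ is acyclic. Hence $\mathbf{Tw}(\mathfrak h/\mathfrak a^{[k]})\simeq\mathbf V\times\mathbf{Def}_k$. On each open set of the cover, the projection to $\mathbf{Def}_k$ sends a Maurer–Cartan element to the complex twisted by it. Restriction to $D_k$ is therefore induced by $\mathfrak g\to\mathfrak h\to\mathfrak h/\mathfrak a^{[k]}$. Taking fibres proves the claim. ∎

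Since $\bar Y$ is proper, $H(\mathfrak a^{[k]})$ is finite-dimensional. Lemma 2.5 now gives:

**Corollary 3.3.** *For every $k\ge1$ and $N\in\mathrm{Perf}(D_k)$, there is a dg quiver algebra $\Gamma$ with $\mathbf{Rep}(\Gamma)\simeq\mathbf M(D_k,N)$.*

## 4. Perverse complexes and framed quivers with potential

### 4.1. Overview of Section 4

Section 4.2 puts objects satisfying (1.1) in a normal form. Section 4.3 shows that the monad is a model in the sense of Definition 2.4, and deduces Theorem A. Section 4.4 compares the result with [BR], and Section 4.5 gives examples.

### 4.2. Two-term presentations

**Lemma 4.1.** *An object $M$ satisfies (1.1) if and only if it is isomorphic to a complex $[P_2\to P_1]$ in degrees $-2,-1$ whose terms are finite sums of the $E_i$.*

*Proof.* By Serre duality, (1.1) says that $\mathrm{Ext}^j(M,F)=0$ for $j\ne1,2$. This holds for two-term complexes.

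Conversely, represent $M$ by a bounded complex of finitely generated projectives. Since $\Lambda$ is finite over $\mathcal O(Y)$, every nonzero finitely generated module has a nonzero finite-dimensional quotient. If the last term of $M$ has degree $n\ge0$, then $\mathrm{Hom}(H^nM,F)=\mathrm{Ext}^{-n}(M,F)=0$ for all $F$. So $H^nM=0$, and that term splits off. The same argument for $\mathrm{Hom}_\Lambda(M,\Lambda)$ removes the terms of degree below $-2$.

By Lemma 2.3, the $E_i$ generate $K_0(Y)$. Adding contractible summands therefore makes both remaining terms sums of the $E_i$. ∎

Write $P_1=\bigoplus_\alpha E_{i(\alpha)}$ and $P_2=\bigoplus_\beta E_{i(\beta)}$. A lift of the differential is a matrix $\phi$ whose entry $\phi_{\beta\alpha}$ is a combination of paths from $i(\alpha)$ to $i(\beta)$. The framing arrows are $I_\alpha:\infty\to i(\alpha)$ and $J_\beta:i(\beta)\to\infty$, and $J\phi I=\sum J_\beta\phi_{\beta\alpha}I_\alpha$.

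**Lemma 4.2.** *We may assume that all paths in $\phi$ have length at most one. This changes neither $M$ nor the Ginzburg algebra of $W+J\phi I$, up to quasi-isomorphism.*

*Proof.* Given a term $JuvI$ with $u$ and $v$ of positive length, add arrows $I',J'$ at the intermediate vertex. Replace the term by
$$JuI'+J'vI-J'I'=JuvI-(J'-Ju)(I'-vI).$$
After a triangular change of variables, this adds a contractible summand to the complex and a trivial quadratic summand to the quiver with potential. Now iterate. ∎

Accordingly, fix the following data:

- an integer $r$ with $0<r<\ell$;
- a matrix $\phi_0$ over $\mathbb CQ$, homogeneous of weight $r$;
- homogeneous matrices $\psi_\gamma$ over $\mathbb CQ$ whose images form a basis of the part of $\mathrm{Hom}(P_2,P_1)$ of weight less than $r$.

A *framing structure* is a point $f=(f_\gamma)$ of the affine space $\mathbb A$ with coordinates indexed by the $\psi_\gamma$. Put
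$$\phi_f=\phi_0+\sum f_\gamma\psi_\gamma,\qquad\bar M_f=[\bar P_2(-r)\to\bar P_1],$$
where the differential is $\phi_f$, homogenized by powers of $s$. For $f=0$ this comes from a window complex $M_0$.

Every matrix as in Lemma 4.2 has the form $\phi_f$. To see this, take $r=\max|a|$, and include among the $\psi_\gamma$ the elementary matrices whose entry is a trivial path or an arrow of weight less than $r$.

### 4.3. Monad presentations

Define $\Gamma_M$ by (2.2), using the arrows $a,I,J$, their duals, the loops $t_i$, and the potential
$$W+J\phi_0I+\sum_\gamma A_\gamma J\psi_\gamma I.\tag{4.1}$$
Here the $A_\gamma$ are closed loops of degree zero at $\infty$, and they have no duals. The differential is homogeneous for
$$|I|=0,\quad|J|=\ell-r,\quad|A_\gamma|=r-|\psi_\gamma|,\quad|x^*|=\ell-|x|,\quad|t_i|=\ell.$$
Let $\operatorname{wt}x$ be $|x|+\frac14$ for $x=I,J^*$, be $|x|-\frac14$ for $x=J,I^*$, and be $|x|$ otherwise. These weights are positive.

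Let $\mathsf X$ be the span of all arrows of $\Gamma_M$. A dg module $V^+$ has a standard resolution, the cone of
$$\Gamma_M\otimes\mathsf X\otimes V^+\to\Gamma_M\otimes V^+,\qquad u\otimes x\otimes v\mapsto ux\otimes v-u\otimes xv,$$
with tensor products over $S^+$. Each path $x_1\cdots x_m$ in $dx$ contributes $\sum_jx_1\cdots x_{j-1}\otimes x_j\otimes x_{j+1}\cdots x_mv$ to the differential of $1\otimes x\otimes v$.

Tensor this resolution along the map $\Gamma_M\to\Lambda$ that kills $e_\infty$, the $a^*$ and the $t_i$. Homogenize it by letting each arrow $x$ act on $V^+$ as $s^{|x|}x$. The result is a complex $\bar H(V^+)$ on $\bar Y$, the *monad*. For $V$ in degree zero it is
$$\bigoplus_i\bar E_i(-\ell)\otimes V_i\to
\begin{matrix}\bigoplus\limits_{a:i\to j}\bar E_i(|a|-\ell)\otimes V_j\\ \oplus\ \bar P_2(-r)\end{matrix}\to
\begin{matrix}\bigoplus\limits_{a:i\to j}\bar E_j(-|a|)\otimes V_i\\ \oplus\ \bar P_1\end{matrix}\to\bigoplus_i\bar E_i\otimes V_i .$$
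The generators $I_\alpha$ span $P_1$, and the generators $J^*_\beta$ span $P_2$.

**Theorem 4.3.** *The monad is an equivalence $\mathbf{Rep}(\Gamma_M)\simeq\mathbf M(D_1,\bar M_0)$. It has the following properties.*

1. *The $\mathbb C$-points of $\mathbf{Rep}^\heartsuit(\Gamma_M)$ correspond exactly to the perverse complexes.*
2. *The fibre over $f$ of $(A_\gamma):\mathbf{Rep}(\Gamma_M)\to\mathbb A$ is $\mathbf{Rep}(\Gamma^f)$, where $\Gamma^f$ is the Ginzburg algebra of $W+J\phi_fI$.*
3. *If $r<k\le\ell-r$, this fibre is $\mathbf M(D_k,\bar M_f)$.*
4. *A point of $\mathbf{Rep}^\heartsuit(\Gamma^f)$ is an iterated extension of $\bar M_f$ with objects of $\mathrm{Perv}_{cs}(Y)$, with the induced framing, if and only if all $J_\beta pI_\alpha$ vanish.*

The proof rests on two lemmas. The terms of the monad differential in which no arrow acts on $V^+$ form the differential of $\bar G$. The other terms define a Maurer–Cartan element $\delta\in\mathfrak g\odot\Gamma_M$, in which the coefficient of a path $p$ has order $\operatorname{wt}p$.

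**Lemma 4.4.** *The pair $(\Gamma_M,\delta)$ is a model of $(\mathfrak g,0)$.*

*Proof.* The differential of $\Gamma_M$ is homogeneous and has no constant or linear terms. So the coefficient $h_x$ of an arrow $x$ is a cocycle, and it remains to show that the $h_x$ give a basis of $H(\mathfrak g)$. We check this block by block.

*Maps to $K_j$.* The augmentation gives a quasi-isomorphism to $\mathrm{Hom}_\Lambda(G,F_j)$. This complex has zero differential, since the differential of $G$ has entries of positive weight. Its part of positive order has a basis dual to the generators $x$ of $G$ indexed by arrows with target $j$. The term $1\otimes x\otimes v\mapsto-1\otimes xv$ shows that $h_x$ maps to this dual vector, up to sign.

*Maps from $K_i$ to $M_0$.* By Serre duality, $\mathrm{Hom}_\Lambda(K_i,\Lambda)$ has one-dimensional cohomology, in degree three. Evaluating at the generator $t_i$ and reducing modulo $\Lambda_{>0}$ therefore gives a quasi-isomorphism
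$$\mathrm{Hom}_\Lambda(K_i,M_0)\to e_i(M_0/\Lambda_{>0}M_0)[-3].$$
The target has zero differential, and has as a basis the $I_\alpha$ and $J_\beta^*$ with target $i$. The terms $I_\alpha I_\alpha^*-J_\beta^*J_\beta$ of $dt_i$ give $h_{I_\alpha^*}(t_i)=\pm I_\alpha$ and $h_{J_\beta}(t_i)=\pm J_\beta^*$.

*Maps from $M_0$ to $M_0$.* The only such maps divisible by $s$ go from $\bar P_2(-r)$ to $\bar P_1$. They have the basis $s^{|A_\gamma|}\psi_\gamma=\pm h_{A_\gamma}$. ∎

Lemma 4.4, Lemma 2.5 and Proposition 3.1 already show that the monad is an equivalence of derived stacks.

**Lemma 4.5.** *For a $\mathbb C$-point $V^+$ and $F\in\mathrm{Perv}_{cs}(Y)$, the monad induces isomorphisms*
$$\mathrm{RHom}_{\Gamma_M}(V^+,F)\cong\mathrm{RHom}(\bar H(V^+),F),\qquad \mathrm{RHom}_{\Gamma_M}(F,V^+)\cong\mathrm{RHom}(F,\bar H(V^+)).$$

*Proof.* The monad is an exact functor on finite-dimensional dg modules. By Definition 2.1(3), it sends $F$ to a resolution of $F$. The tangent complexes of the two stacks at $V^+\oplus F$ are the shifts by one of
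$$\mathrm{fib}\big(\mathrm{REnd}_{\Gamma_M}(V^+\oplus F)\to\mathbb C\big)\quad\text{and}\quad\mathrm{fib}\big(\mathrm{REnd}(\bar H\oplus F)\to\mathrm{REnd}(\bar H|_{D_1})\big),$$
by [TV]. The monad induces an isomorphism between them. Take the summands of weight $\pm1$ for the automorphisms that scale $F$. ∎

*Proof (of Theorem 4.3).* (1) The algebra $\Gamma_M$ lies in non-positive degrees. If $V$ is in degree zero, the monad is perverse by Lemma 4.5.

Suppose instead that the top cohomology $F$ of $V^+$ has degree $n>0$. It is killed by $e_\infty$, so it is a $\Lambda$-module. Truncation gives a nonzero class in $\mathrm{Ext}^{-n}(V^+,F)$. Likewise, bottom cohomology $F$ in degree $n<0$ gives a nonzero class in $\mathrm{Ext}^n(F,V^+)$. In either case the monad is not perverse, by Lemma 4.5.

(2) The algebra $\Gamma_M$ is semi-free over the subalgebra generated by the $A_\gamma$. The homotopy fibre is therefore computed by substituting $A_\gamma=f_\gamma$.

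(3) Every path from $Q_0$ to $\infty$ contains some $J$ or $I^*$. So the components of $\delta$ from the $\bar K_i$ to $\bar M_0$ are divisible by $s^{\ell-r}$, and they vanish on $D_k$. The projection $\bar H\to\bar M_f$ is then a quasi-isomorphism on $D_k$. Hence restriction $\mathbf{Rep}(\Gamma_M)\to\mathbf{Def}_k$ factors through the map $\mathbb A\to\mathbf{Def}_k$ induced by $\mathfrak g(\infty,\infty)\to\mathfrak n$.

For $0<j<k$, the complex $\mathfrak n_j$ computes $\mathrm{RHom}_{D_1}(\bar M_0,\bar M_0(-j))$. This involves the twists $-j-r$, $-j$ and $r-j$, all greater than $-\ell$. By Lemma 2.3, its cohomology is the weight $r-j$ part of $\mathrm{Hom}(P_2,P_1)$, in degree one. Since $k>r$, the map $\mathfrak g(\infty,\infty)\to\mathfrak n$ is a quasi-isomorphism. Thus $\mathbb A\simeq\mathbf{Def}_k$, and we take fibres.

(4) The monad sends the one-dimensional module $\mathbb C_f$ at $\infty$ to $\bar M_f$. By Lemma 4.5, it matches their iterated extensions with objects of $\mathrm{Perv}_{cs}(Y)$.

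If $\mathbb C_f$ is a subquotient of $V^+$, each $JpI$ acts by zero on $e_\infty V^+=\mathbb C$. Conversely, suppose all $JpI$ vanish, and let $V'$ be the span of the images of the $pI$. Then $0\subset V'\subset V'\oplus\mathbb C\subset V^+$ is a filtration by submodules of the required kind. ∎

Theorem A follows from Lemma 4.1, Lemma 4.2 and Theorem 4.3, with $r=\max|a|$. The component $V=0$ is $\mathbb A$, and the retraction is $(A_\gamma)$. If $r<\ell/2$, then $k=\lceil\ell/2\rceil$ satisfies $r<k\le\ell-r$. If $r\ge\ell/2$, the retraction may depend on the chosen lifts to the path algebra.

### 4.4. Comparison with perverse coherent extensions

In [BR, §4.5–4.6], the relations of the extended quiver are the Maurer–Cartan equations of a minimal $A_\infty$-model of $\mathrm{REnd}(\bigoplus F_i\oplus M)$. A framing structure fixes the loops at $\infty$.

**Proposition 4.6.** *Let $M$ be equivariant and satisfy (1.1). For a suitable minimal model, these equations are the derivatives of (4.1) in $a,I,J$. Here $\phi_0$ lifts a minimal presentation of $M$, and the $\psi_\gamma$ lift a basis of $\mathrm{Ext}^1(M,M)$.*

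*Every iterated extension of the $F_i$ and copies of $M$ is the restriction to $Y$ of a point of $\mathfrak M^f(Y,M')$, for some iterated extension $M'$ of copies of $M$.*

*Proof.* The minimal graded resolution of $M$ has two terms, so $\mathrm{Ext}^{\ge2}(M,M)=0$. With $s=1$, the construction of $\delta$ needs no condition on weights. If there are infinitely many $\psi_\gamma$, take the union over finite subsets in what follows.

The differential of $\Gamma_M$ is dual to a minimal $A_\infty$-structure on $\mathsf X^*[-1]$. The element $\delta$ is an $A_\infty$-morphism from this algebra to $\mathrm{End}_\Lambda(\bigoplus K_i\oplus M)$. The first two computations of Lemma 4.4, together with the choice of the $\psi_\gamma$, show that its linear term identifies $\mathsf X^*[-1]$ with $\mathrm{Ext}^{\ge1}$.

A morphism of minimal $A_\infty$-algebras with injective linear term becomes strict after an $A_\infty$-isomorphism of the target. This proves the first assertion.

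Iterated extensions are twisted complexes over the minimal model [Lef]. They are therefore the monads of nilpotent modules, with $e_\infty V^+$ of arbitrary finite dimension. Fixing the matrices $A_\gamma$ makes such a module a framed representation for the presentation $\phi_0\otimes1+\sum\psi_\gamma\otimes A_\gamma$. This presentation defines $M'$. ∎

### 4.5. Examples

**Example 4.7.** Let $Y=\mathbb C^3$ and $M=\mathcal O_{\mathbb C^2}^{\oplus m}[1]$, so that $\ell=3$, $r=1$ and $k=2$. All representations of $B_1[B_2,B_3]+JB_3I$, stable or not, are perverse complexes on $\mathbb P^3$ framed along the double plane at infinity.

For $m=2$, take $V=\mathbb C$, $B_i=0$, $I=(1,0)$ and $J=(0,1)^t$. The monad on $\mathbb C^3$ is the shift of a locally free instanton on $\mathbb C^2$. It is therefore isomorphic to $M$, which is also the monad of $V=0$. The two representations give different complexes on $\mathbb P^3$.

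**Example 4.8.** Let $Y=|\mathcal O_{\mathbb P^2}(-3)|$ and $E=\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2)$. Let $S$ be the preimage of a line $\{x=0\}$. Then $M=\mathcal O_S(1)^{\oplus m}[1]$ is presented by one arrow $x$ of the McKay quiver. The representations of $W+JxI$ are exactly the perverse complexes framed by $\bar M$ along $D_2$. This threefold has a compact divisor and lies outside the setting of [BR].

## 5. Potentials for arbitrary framing objects

### 5.1. Overview of Section 5

Section 5.2 introduces the self-dual boundary condition and a trace on its deformation algebra. Section 5.3 uses the trace to put the model of Lemma 2.5 in Ginzburg form.

### 5.2. Self-dual boundary conditions

Put $k=\lfloor\ell/2\rfloor+1$. Let $N\in\mathrm{Perf}(D_k)$, and choose a window complex $M_0$ with $\bar M_0|_{D_1}\simeq N|_{D_1}$. If $\ell$ is odd, set $\mathbf M^{sd}(N)=\mathbf M(D_k,N)$.

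Suppose that $\ell=2n$. The space $\mathsf U=\mathrm{Ext}^*_{D_1}(\bar M_0,\bar M_0(-n))$ has a perfect graded symmetric pairing into $H^2(D_1,\omega_{D_1})=\mathbb C$. The pairing is skew on $\mathsf U^1$, so $\mathsf U$ has a graded Lagrangian subspace. Choose one, $\mathsf L$. The lifts of $N|_{D_n}$ to $D_{n+1}$ form a torsor under the linear stack $\mathsf U[1]$. Set
$$\mathbf M^{sd}(N)=\mathbf{Perf}(\bar Y)\times_{\mathbf{Perf}(D_k)}\big(N+\mathsf L[1]\big).$$

**Theorem 5.1.** *There is a framed graded quiver with potential, with Ginzburg algebra $\Gamma_N$, such that $\mathbf{Rep}(\Gamma_N)\simeq\mathbf M^{sd}(N)$.*

*The arrows between vertices of $Q_0$ are those of $Q$ and their duals. The arrows between $\infty$ and $i$ are dual to $\mathrm{Ext}^*(M_0,F_i)$ and $\mathrm{Ext}^*(F_i,M_0)$. For $\ell$ odd, the loops at $\infty$ are dual to $\mathrm{Ext}^*(\bar M_0,\bar M_0(-D_k))$.*

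The geometric input is collected in the next lemma. Since $k\le\ell$, we have $\mathfrak h=\mathfrak b_{>0}/\mathfrak b_{>\ell}$.

**Lemma 5.2.** *There are a graded dg ideal $\mathfrak a\subset\mathfrak h$ and a functional $\tau$ on $\mathfrak b$, supported on the diagonal blocks in degree $3$ and order $\ell$, with the following properties.*

1. *$\mathbf M^{sd}(N)\simeq\mathbf{Tw}^\nu(\mathfrak a)$, with $\nu$ as in Proposition 3.2.*
2. *$\tau$ vanishes on graded commutators, and $\tau\circ d$ vanishes on $\mathfrak b^{[\ell+1]}$ and on $\mathfrak a\cdot\mathfrak a$. For $i\in Q_0$, the block $(i,i)$ of $\mathfrak a\cdot\mathfrak a$ lies in $\mathfrak b^{[\ell+1]}$.*
3. *The pairing $\tau(ab)$ is perfect on $H(\mathfrak a_{<\ell})$, and $H(\mathfrak a_\ell)=\bigoplus_i\mathrm{Ext}^3(F_i,F_i)$.*

*Proof.* The volume form identifies $\mathcal O(-D_{\ell+1})$ with $\omega_{\bar Y}$. Since it has weight $\ell$, the line $H^3(\mathcal O(-D_{\ell+1}))$ has order $\ell$. Represent the Serre trace by a homogeneous functional on $\mathcal C(\mathcal O(-D_{\ell+1}))$ that vanishes on boundaries. Extend it linearly and homogeneously to $\mathcal C(\mathcal O)$, and compose with the supertrace of $\bar G$. This defines $\tau$.

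The functional $\tau$ kills commutators because $\mathcal C(\mathcal O)$ is commutative. By Serre duality it pairs $H(\mathfrak b^{[j]}_w)$ perfectly with $H(\mathfrak b^{[\ell+1-j]}_{\ell-w})$. In orders at least $\ell$ we have $\mathfrak b^{[k]}=\mathfrak b$. By Lemma 2.3 and (2.1), the only cohomology in these orders is $\bigoplus\mathrm{Ext}^3(F_i,F_i)$. For $\ell$ odd, $\mathfrak a=\mathfrak a^{[k]}$ now has all the stated properties.

Suppose that $\ell=2n$. The quotient $\mathfrak b^{[n]}/\mathfrak b^{[n+1]}$ has cohomology $\mathsf U$, in order $n$. Enlarge $\mathfrak a^{[n+1]}$ by adding the blocks $\mathfrak b^{[n]}(\infty,i)$ for $i\in Q_0$, and lifts to $\mathfrak b(\infty,\infty)_n$ of cocycles representing a basis of $\mathsf L$. The result $\mathfrak a$ is a dg ideal, because elements of positive order vanish on $D_1$ outside the blocks $(\infty,i)$. The quotient $\mathfrak a/\mathfrak a^{[n+1]}$ is the sum of $\mathsf L$ and an acyclic complex, so the proof of Proposition 3.2 gives (1).

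A product of two elements of $\mathfrak a$ in a diagonal block lies in $\mathfrak b^{[\ell+1]}$ unless both factors are among the chosen lifts. In that case $\tau(d(ab))$ is, up to sign, their pairing in $\mathsf U$, which is zero. This proves (2).

In orders other than $n$, the cohomologies of $\mathfrak b^{[n+1]}$, $\mathfrak a$ and $\mathfrak b^{[n]}$ agree, so the pairing is perfect there. In order $n$, the pairing maps the long exact sequence of $\mathfrak b^{[n+1]}\to\mathfrak a\to\mathsf L$ to the dual of the long exact sequence of $\mathfrak a\to\mathfrak b^{[n]}\to\mathsf U/\mathsf L$. Serre duality, the perfect pairing of $\mathsf L$ with $\mathsf U/\mathsf L$, and the five lemma give (3). ∎

### 5.3. Construction of the potential

*Proof (of Theorem 5.1).* Carry out the construction of Lemma 2.5 in all orders less than $\ell$. This gives an algebra $\Gamma'$ and an element $\delta\in\mathfrak a_{<\ell}\odot\Gamma'$ such that
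$$\kappa=\Theta+d\delta+[\nu,\delta]+\delta^2$$
has order $\ell$. Put $\mu=(\tau\otimes1)(\delta^2)$. This is a combination of cycles of degree $-1$ in $\Gamma'$.

*Step 1: $\mu$ is closed.* In $\mathfrak h\odot\Gamma'$ we have $\kappa\delta=\delta\kappa=0$, so
$$d(\delta^2)=-[\Theta,\delta]-[\nu,\delta^2].\tag{5.1}$$
The coefficient of both $\Theta$ and $\nu$ is the trivial path $e_\infty$. Hence $\tau\otimes1$ kills both commutators. By Lemma 5.2(2), $d\mu=0$.

*Step 2: a normal form for $\mu$.* Call an arrow *low* if it has weight less than $\ell/2$, or if it has weight $\ell/2$ and non-negative degree.

By the graded symmetry of $\tau$, the element $\mu$ is a combination of graded commutators $[u,v]$ of paths with $\operatorname{wt}u+\operatorname{wt}v\le\ell$ and $\deg u+\deg v=-1$. One of the two paths, say $u$, contains only low arrows. Otherwise both would be single arrows of weight $\ell/2$ and negative degree, which is impossible. If $u$ is trivial, the commutator vanishes. If not, we use
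$$[x_1\cdots x_m,v]=\sum_j\pm[x_j,\ x_{j+1}\cdots x_m\,v\,x_1\cdots x_{j-1}].$$
This gives
$$\mu=\sum_{x\text{ low}}[x,x^*],$$
where $x^*$ is a combination of paths of weight at most $\ell-\operatorname{wt}x$ and degree $-1-\deg x$.

An arrow $y$ of exactly this weight and degree is not low. By Definition 2.4(2), its coefficient in $x^*$ is $\pm\tau(h_xh_y)$. By Lemma 5.2(3), these coefficients form an invertible matrix between the low arrows and the remaining arrows. Replacing the remaining arrows by the $x^*$ is therefore an invertible substitution, triangular with respect to weight. So the $x$ and $x^*$ freely generate $\Gamma'$.

*Step 3: the potential.* The equation $d\mu=0$ reads $\sum_y[y,v_y]=0$. Here $y$ runs over the new generators, $v_x=\pm dx^*$ and $v_{x^*}=\pm dx$. It says that $\sum_yy\,v_y$ is invariant under signed cyclic rotation. Put
$$W_N=\sum_{m\ge1}\frac1m\Big(\sum_yy\,v_y\Big)_{\text{length }m}.$$
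This is a finite combination of cycles of degree zero, and $\partial_yW_N=v_y$. Thus the first two equations of (2.2) hold.

*Step 4: the loops $t_i$.* By Lemma 5.2(3), the last stage of Lemma 2.5 adjoins one loop $t_i$ of degree $-2$ for each $i\in Q_0$. We must show that we can choose $dt_i=e_i\mu e_i$.

Since $\bar K_i$ is acyclic near infinity, its identity endomorphism can be written as $c_i+d\eta_i$. Here $c_i\in\mathfrak b^{[\ell+1]}(i,i)$ is closed, $\eta_i\in\mathfrak b(i,i)$, and both have order zero. By Serre duality, the chain maps $\tau(c_i\,\cdot)$ identify $H(\mathfrak a_\ell)$ with $\mathbb C^{Q_0}$.

Let $z_i$ be the order $\ell$ part of the block $(i,i)$ of $\delta^2$. It is the block $(i,i)$ of $\kappa$. So $dt_i$ may be any cocycle cohomologous to $(\tau\otimes1)(c_iz_i)$, after fixing the sign of $t_i$. By (5.1), $z_i$ is closed. By Lemma 5.2(2), it lies in $\mathfrak b^{[\ell+1]}\odot\Gamma'$. Therefore
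$$e_i\mu e_i-(\tau\otimes1)(c_iz_i)=(\tau\otimes1)\big(d(\eta_iz_i)\big)=\pm d\big((\tau\otimes1)(\eta_iz_i)\big).$$
We may thus take $dt_i=e_i\mu e_i$. The resulting model is the Ginzburg algebra of $W_N$, and Lemmas 2.5 and 5.2 give the equivalence.

Finally, the arrows other than the $t_i$ are dual to $H(\mathfrak a_{<\ell})$. By the proof of Lemma 5.2 and duality, the only classes of $H(\mathfrak b^{[k]})$ with order outside $(0,\ell)$ are those in $\mathrm{Ext}^0(F_i,F_i)$ and $\mathrm{Ext}^3(F_i,F_i)$. This gives the stated list of arrows. ∎

Together with Corollary 3.3, this proves Theorem B.

**Example 5.3.** Let $L\subset\mathbb C^3$ be a coordinate line and $M=\mathcal O_L[1]$. This object violates (1.1), since $\mathrm{Hom}(\mathcal O_0,M)\neq0$. Its Koszul resolution is a window complex.

There are arrows out of $\infty$ of degrees $0,-1,-1,-2$, with duals of degrees $-1,0,0,1$. The three arrows of degree zero are the framing arrows found for this object in [BR, §4.7]. There is also one dual pair of loops at $\infty$, coming from $H^1(\mathbb P^1,\mathcal O(-2))$ and its Serre dual. The loop of degree zero records the trivialization of a line bundle on the closure of $L$ over the double point at infinity.

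## References

[ADHM] M. Atiyah, V. Drinfeld, N. Hitchin, Yu. Manin, *Construction of instantons*, Phys. Lett. A 65 (1978).

[AKL] N. Arbesfeld, M. Kool, W. Lim, *The geometry of Nekrasov's gauge origami theory*, arXiv:2602.00984.

[Ban] R. Bandiera, *Descent of Deligne–Getzler ∞-groupoids*, arXiv:1705.02880.

[BFG] A. Braverman, M. Finkelberg, D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, in The Unity of Mathematics, Birkhäuser (2006).

[BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001).

[BN] D. Ben-Zvi, T. Nevins, *Perverse bundles and Calogero–Moser spaces*, Compos. Math. 144 (2008).

[Boc] R. Bocklandt, *Generating toric noncommutative crepant resolutions*, arXiv:1104.1597.

[BR] D. Butson, M. Rapčák, *Perverse coherent extensions on Calabi–Yau threefolds and representations of cohomological Hall algebras*, arXiv:2309.16582.

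[CR] A. Cazzaniga, A. Ricolfi, *Framed sheaves on projective space and Quot schemes*, Math. Z. 300 (2022).

[Dav] B. Davison, *Consistency conditions for brane tilings*, J. Algebra 338 (2011).

[Der] *The ADHM construction as an equivalence of derived categories*, arXiv:2612.12309.

[Get] E. Getzler, *Lie theory for nilpotent $L_\infty$-algebras*, Ann. of Math. 170 (2009).

[Gin] V. Ginzburg, *Calabi–Yau algebras*, arXiv:math/0612139.

[GLY] D. Galakhov, W. Li, M. Yamazaki, *Shifted quiver Yangians and representations from BPS crystals*, arXiv:2106.01230.

[Hin] V. Hinich, *Descent of Deligne groupoids*, Int. Math. Res. Not. (1997).

[IU] A. Ishii, K. Ueda, *Dimer models and crepant resolutions*, arXiv:1303.4028.

[KS] M. Kontsevich, Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).

[Lef] K. Lefèvre-Hasegawa, *Sur les $A_\infty$-catégories*, thesis, Université Paris 7 (2003).

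[Opr] D. Oprea, *Framed sheaves over threefolds and symmetric obstruction theories*, Doc. Math. 18 (2013).

[Orl] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, in Algebra, Arithmetic, and Geometry II, Birkhäuser (2009).

[Soi] Y. Soibelman, *Remarks on cohomological Hall algebras and their representations*, arXiv:1404.1606.

[Spa] T. Spaide, *Shifted symplectic and Poisson structures on spaces of framed maps*, arXiv:1607.03807.

[TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. École Norm. Sup. 40 (2007).

[VdB1] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004).

[VdB2] M. Van den Bergh, *Calabi–Yau algebras and superpotentials*, Selecta Math. 21 (2015).
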